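# Darkness Visible: a loop-induced anapole moment forces a gamma-ray line

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hypercharge anapole moment of Majorana dark matter gives only $p$-wave annihilation, and is therefore usually taken to escape gamma-ray line searches. We show that this fails when the moment comes from loops of heavier scalars and fermions and the dark matter mass is protected by a chiral symmetry. We write the one-loop $s$-wave amplitude into two hypercharge bosons as a positive integral, and bound it from below by the square of the anapole. The bound holds for any number of mediators with any charges, without a heavy-mass expansion. It depends on the couplings only through the dark matter anomalous dimension $\eta$. For 1 TeV dark matter, H.E.S.S. data then require $\Lambda/\sqrt{\mathcal C_{\mathcal A}}\gtrsim3.4\,\eta^{-1/4}$ TeV. Even for $\eta=1$, this limits the anapole more than 25 times as strongly as mono-jet and direct searches. Within this class of theories, the surviving part of the thermal relic line is excluded.

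## 1 Introduction

A neutral dark matter particle can still interact with light through its form factors [2–4]. Arina, Cheek, Mimasu and Pagani [1] showed that for an electroweak singlet these must be written with the hypercharge field, and mapped the resulting parameter space. A Majorana fermion $\chi$ of mass $m$ has a single such interaction,

$$
\mathcal L=\frac{\mathcal C_{\mathcal A}}{2\Lambda^2}\,\bar\chi\gamma^\mu\gamma^5\chi\,\partial^\nu B_{\mu\nu}. \tag{1}
$$

This anapole was the least constrained operator of their study. It has no indirect detection limit there, mono-jet searches are its best probe, and its thermal relic line extends to several TeV. Later analyses [5,6] exclude that line only below a few hundred GeV. A point at $m\simeq300$ GeV has been proposed as an explanation of the LZ high-energy recoil event [7].

The origin of the operator has also received attention. Ref. [1] doubted that loops could be compatible with a thermal relic. Adams, Barron and McDuffie [6] quantified this for one pair of mediators by capping its charge and coupling. Latimer [8] computed both the anapole and the two-photon annihilation for one scalar–fermion pair, and found the line to be important for some mass hierarchies and suppressed for others. Weiner and Yavin [9] had stressed that charged loops generate one- and two-photon operators together. To our knowledge, none of these works gives a relation that survives a sum over mediators. Such a sum can enlarge the anapole, and might cancel the line.

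We derive such a relation for the class of theories defined in section 2.

- Every mediator contributes to $\chi\chi\to\gamma\gamma$ at rest with the same sign, so the line cannot cancel.
- If no fermion is more than three times as heavy as its scalar partner, then
$$
(\sigma v)_{\gamma\gamma}\ \ge\ 0.58\,\frac{m^6}{\eta^2}\left(\frac{\mathcal C_{\mathcal A}}{\Lambda^2}\right)^4 . \tag{2}
$$
Charges, multiplicities and mediator masses have dropped out. Other spectra require one extra term, which we also bound.
- A similar inequality holds at the annihilation threshold. It shows that the anapole cannot control the freeze-out of heavy dark matter, even when the mediators are too light for Equation (1) to apply.

The paper is organised as follows. Section 2 defines the theories and computes the two amplitudes. Section 3 derives the inequalities. Section 4 applies them to dark matter production and searches, and section 5 discusses their scope.

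## 2 Hypercharge form factors from charged mediators

We consider renormalisable extensions of the Standard Model (SM) by scalars and fermions, with three properties.

1. The singlet $\chi$ has no Yukawa couplings to SM fields, which would give interactions not described by Equation (1).
2. The mediators have masses of at least $M>m$. We neglect electroweak breaking in their spectrum.
3. A global $U(1)$ acting chirally on $\chi$ is broken only by the mass $m$.

The third property keeps $m$ from receiving corrections of order $M$. It also suppresses the dimension-5 Higgs portal, which would otherwise compete with Equation (1).

In the mass basis the relevant interactions are

$$
\mathcal L\supset-\sum_i\lambda_i\,S_i^\dagger\,\bar\chi P_i\psi_i+\text{h.c.},\qquad P_i=P_L\ \text{or}\ P_R . \tag{3}
$$

The index $i$ runs over all coupled pairs of a Dirac fermion $\psi$ and a scalar $S$, including gauge components. A field may appear in several pairs. The two chiralities would need the $U(1)$ charges of $S$ and $\psi$ to differ by $+1$ and $-1$ respectively, so each pair has only one. The symmetry also removes $s$-channel scalar exchange from $\chi\chi\to BB$ at one loop, because a scalar coupled to $\chi\chi$ carries $U(1)$ charge.

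Both members of a pair have hypercharge $y_i$. We define

$$
Q_i=g'y_i,\qquad \eta_i=\frac{|\lambda_i|^2}{32\pi^2},\qquad \eta=\sum_i\eta_i . \tag{4}
$$

The sum $\eta$ is the one-loop anomalous dimension of $\chi$, whose wave-function renormalisation is $Z\simeq1-\eta\ln(\Lambda_{\rm UV}^2/M^2)$. One pair with $|\lambda|^2=4\pi$ has $\eta=1/8\pi$. Many pairs can give more, but at $\eta=1$ the factor $Z$ vanishes just above the mediator masses. We treat $\eta=1$ as an extreme value.

For a given pair, let $\alpha$ be the sum of the Feynman parameters of the fermion propagators, and $\bar\alpha=1-\alpha$. We write

$$
\hat M^2=\alpha M_\psi^2+\bar\alpha M_S^2,\qquad \Delta_\pm=\hat M^2\pm\alpha\bar\alpha\,m^2 . \tag{5}
$$

### 2.1 The anapole form factor

The vertex is $F(q^2)(q^2\gamma^\mu-q^\mu\not{q})\gamma^5$, with $q=p'-p$ and $F(0)=\mathcal C_{\mathcal A}/\Lambda^2$. Between on-shell spinors, the coefficient of $q^\mu\gamma^5$ is $-2mF$. This coefficient is ultraviolet finite, so it is the easiest one to extract.

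Let $a_1,a_2$ be the Feynman parameters of the two propagators adjacent to $B$, and let $w=a_1-a_2$.

When $B$ attaches to the fermion, the shift of the loop momentum leaves $l=\bar\alpha p-a_2q$ and $l'=\bar\alpha p'+a_1q$. After symmetrising in $a_1,a_2$, the numerator $\not{l}'\gamma^\mu\not{l}\gamma^5$ contains

$$
-m(\alpha\bar\alpha+4a_1a_2)\,q^\mu\gamma^5=-m(\alpha-w^2)\,q^\mu\gamma^5 .
$$

When $B$ attaches to the scalar, the shift leaves $l=a_1p+a_2p'$. The numerator $-(p+p'-2l)^\mu\not{l}\gamma^5$ then contains $+mw^2q^\mu\gamma^5$.

Adding the two directions of fermion flow gives

$$
F(s)=\sum_i\pm\,\eta_iQ_i\,[\,I_\psi(s)-I_S(s)\,]_i , \tag{6}
$$

where the sign is set by the chirality, and

$$
I_\psi=\int_0^1\! d\alpha\int_0^{\alpha}\!\frac{(\alpha-w^2)\,dw}{\Delta_--s(\alpha^2-w^2)/4},\qquad
I_S=\int_0^1\! d\alpha\int_0^{\bar\alpha}\!\frac{w^2\,dw}{\Delta_--s(\bar\alpha^2-w^2)/4}. \tag{7}
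$$

At zero momentum transfer,

$$
I\equiv I_\psi(0)-I_S(0)=\int_0^1d\alpha\,\frac{\alpha-\frac13}{\Delta_-}. \tag{8}
$$

This is the known static moment [10,11]. For equal heavy masses it gives $|F(0)|=|Q||\lambda|^2/(192\pi^2M^2)$, as in Equation (12) of Ref. [6].

### 2.2 Annihilation into two hypercharge bosons

The amplitude at rest is known from work on neutralinos [12,13]. We rederive it in a form that displays its sign.

Set $m=1$ for the moment, and let $e_0,\dots,e_3$ be the coordinate unit vectors. Each $\chi$ has momentum $e_0$, and the bosons have momenta $e_0\pm e_3$. Only $|\lambda_i|^2$ enters, so CP is conserved and the ${}^1S_0$ state annihilates to perpendicular polarisations $\epsilon_1,\epsilon_2$.

The chiral projectors leave an odd number of gamma matrices. The spin singlet then selects the structure $\not{e}_3\not{\epsilon}_2\not{\epsilon}_1\propto\gamma^0\gamma^5$. Diagrams with both bosons on the scalar have a single gamma matrix and do not contribute.

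Write the loop momentum as $L=te_0+xe_3+L_\perp$, with $L_\perp^2=-\ell^2$. The fermion momenta and the denominators are

$$
l_0=L+e_0,\quad l_1=L-e_3,\quad l_2=L-e_0,\qquad D_k=l_k^2-M_\psi^2,
$$

$$
D_S=L^2-M_S^2,\qquad D_S'=(L+e_0-e_3)^2-M_S^2 .
$$

**Both bosons on the fermion.** The numerator is $(\not{l}_2+M_\psi)\not{\epsilon}_2(\not{l}_1+M_\psi)\not{\epsilon}_1(\not{l}_0+M_\psi)$. After averaging over the direction of $L_\perp$, its odd part is

$$
\left[-\not{l}_2\not{l}_1\not{l}_0+M_\psi^2(\not{l}_2-\not{l}_1+\not{l}_0)+\ell^2\not{l}_1\right]\not{\epsilon}_2\not{\epsilon}_1 ,
$$

where the momenta in the bracket are projected on the $(e_0,e_3)$ plane. The $\not{e}_3$ component of the triple product is $(x+1)[t^2-(x-1)^2]$. That of the whole bracket is therefore $-(x+1)D_1-2\ell^2$. The term $xD_1$ integrates to zero, since the remaining denominators are even in $x$.

**One boson on each line.** The numerator is $2(\epsilon_2\cdot L)(\not{l}_1+M_\psi)\not{\epsilon}_1(\not{l}_0+M_\psi)$. It averages to $-\ell^2(\not{l}_0-\not{l}_1)\not{\epsilon}_2\not{\epsilon}_1$, whose $\not{e}_3$ coefficient is $-\ell^2$.

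Each pair thus contributes through the convergent integral

$$
\mathcal R_i=-\int\frac{d^4L}{i\pi^2}\left[\frac1{D_0D_2D_S}+\frac{2\ell^2}{D_0D_1D_2D_S}+\frac{\ell^2}{D_0D_1D_SD_S'}\right]. \tag{9}
$$

Crossing gives a factor 2, the two fermion flows another 2, and the chiral projector a factor $1/2$. Restoring $m$, the amplitude has modulus $4m|\mathcal R\,\bar v\gamma^0\gamma^5u|$, with

$$
\mathcal R=\sum_i\eta_iQ_i^2\,\mathcal R_i .
$$

The spin sum of $|\bar v\gamma^0\gamma^5u|^2$ is $8m^2$. Including the two polarisation assignments and the factor for identical bosons, we obtain

$$
(\sigma v)_{BB}=\frac{m^2\mathcal R^2}{\pi}. \tag{10}
$$

We now introduce Feynman parameters in Equation (9). The triangle gives $-\int 1/\Delta$ over its parameters, with $\Delta$ the usual combined denominator. Each box with numerator $\ell^2$ gives $+\int1/\Delta$. At fixed $\alpha$, the three parameter regions have volumes $\alpha$, $\alpha^2/2$ and $\alpha\bar\alpha$. Hence

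$$
\mathcal R_i=\int_0^1d\alpha\;\alpha\,\big\langle f(X_0)-\alpha f(X_1)-\bar\alpha f(X_2)\big\rangle,\qquad f(X)=\frac1{\hat M^2-m^2X}, \tag{11}
$$

where

$$
X_0=\alpha-\alpha^2\delta^2,\qquad
X_1=\alpha^2\tau^2(1-\delta^2)+\alpha\bar\alpha(2\tau-1),\qquad
X_2=\alpha\bar\alpha\,\xi\xi'. \tag{12}
$$

The average takes $\delta,\xi,\xi'$ uniform on $[-1,1]$ and $\tau^2$ uniform on $[0,1]$, with $\tau\ge0$. In the first box, the parameters of $D_0$ and $D_2$ are $\alpha\tau(1\pm\delta)/2$. The triangle is its edge $\tau=1$. In the second box, $\alpha\xi$ and $\bar\alpha\xi'$ are the differences of the two fermion and the two scalar parameters.

Equation (11) passes two checks. Its integrand vanishes at $m=0$ for every $\alpha$, as gauge invariance requires. For $M_S\to\infty$ it gives

$$
M_S^2\,\mathcal R_i\to\frac{M_\psi^2}{m^2}\arcsin^2\frac m{M_\psi}-1,
$$

which is the familiar axial triangle function.

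## 3 From the anapole to the line

### 3.1 The line cannot cancel

Since $2\tau-1\le\tau^2$, Equation (12) implies

$$
-\alpha\bar\alpha\le X_1\le\tau^2X_0,\qquad |X_2|\le\alpha\bar\alpha\,|\xi\xi'|,\qquad \alpha\bar\alpha\le X_0\le1 . \tag{13}
$$

Thus $X_0$ is the largest of the three arguments. The function $f$ is increasing and $\alpha+\bar\alpha=1$, so the integrand of Equation (11) is non-negative. We need two quantitative forms of this statement.

For the first, Equation (13) gives, for $k=1,2$,

$$
f(X_0)-f(X_k)=m^2(X_0-X_k)f(X_0)f(X_k)\ \ge\ \frac{m^2(X_0-X_k)}{\Delta_-\Delta_+}.
$$

The averages are $\langle X_0\rangle=\alpha-\alpha^2/3$, $\langle X_1\rangle=\alpha/3$ and $\langle X_2\rangle=0$. Therefore

$$
\frac{\mathcal R_i}{m^2}\ \ge\ \int_0^1\frac{\omega(\alpha)\,d\alpha}{\Delta_-\Delta_+}\ \ge\ \frac1{6\max(M_\psi,M_S)^4},\qquad
\omega=\alpha^2\Big(1-\frac{2\alpha}3\Big). \tag{14}
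$$

The first inequality becomes an equality for heavy mediators.

For the second, let $h(X)=f(X)-f(0)=m^2Xf(X)/\hat M^2$. This function is increasing and convex, and $h(0)=0$. Equation (13) then gives $h(X_1)\le\tau^2h(X_0)$ and $h(X_2)\le|\xi\xi'|\,h(X_0)$. These prefactors average to $1/2$ and $1/4$, so

$$
\frac{\mathcal R_i}{m^2}\ \ge\ \frac12\int_0^1d\alpha\,\frac{P(\alpha)}{\hat M^2},\qquad
P(\alpha)=\alpha\langle X_0f(X_0)\rangle . \tag{15}
$$

Setting $w=\alpha\delta$ in Equation (7) shows that $I_\psi(4m^2)=\int_0^1P\,d\alpha$.

Positivity also lets us pass from $B$ to the photon. The two-photon amplitude has $e^2(y+T_3)^2$ in place of $g'^2y^2$, and $T_3$ sums to zero over each multiplet. Hence

$$
(\sigma v)_{\gamma\gamma}\ge c_W^4\,(\sigma v)_{BB}. \tag{16}
$$

### 3.2 The static moment

Consider first a pair with $I\ge0$. We drop the negative region $\alpha<1/3$ of Equation (8) and apply the Cauchy–Schwarz inequality with the weight in Equation (14):

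$$
I^2\le\frac{\mathcal R_i}{m^2}\int_{1/3}^1d\alpha\,\frac{(\alpha-\frac13)^2}{\omega}\,\frac{\Delta_+}{\Delta_-}\ \le\ \kappa\,\frac{\mathcal R_i}{m^2}. \tag{17}
$$

Here

$$
\kappa=\kappa_0\,\frac{4M^2+m^2}{4M^2-m^2}<0.567,\qquad
\kappa_0=\frac29-\frac{16}{27}\ln3+\frac{49}{54}\ln\frac73\simeq0.340 . \tag{18}
$$

Now consider a pair with $I<0$. Replace $\Delta_-$ by the linear function $\hat M^2-\bar\alpha m^2/3$. This lowers the denominator for $\alpha<1/3$ and raises it for $\alpha>1/3$, so it can only increase $-I$. With $\mu^2=M_S^2-m^2/3$ and $1+r=M_\psi^2/\mu^2$, we find

$$
-I\ \le\ \frac{(\frac13+\frac1r)\ln(1+r)-1}{r\,\mu^2}\ \le\ \frac1{100\,\mu^2}\ \le\ \frac{0.015}{M_S^2}. \tag{19}
$$

To verify the middle step, note that the expression is negative for $r\le0$. For $r>0$ the step is equivalent to

$$
H(r)=\frac{3r(100+r)}{100(r+3)}-\ln(1+r)\ge0 .
$$

We have $H(0)=0$, and $H'$ has the sign of $3r^2-79r+318$. The only minimum at positive $r$ is at $r\simeq21.4$, where $H\simeq0.085$.

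If $M_\psi\le3M_S$, Equations (14) and (19) give $m^2I^2/\mathcal R_i\le486\times0.015^2<0.11$. Equation (17) therefore holds for these pairs too.

A second use of Cauchy–Schwarz, now over pairs, gives

$$
\sum_i\eta_i|Q_i|\sqrt{\mathcal R_i}\le\sqrt{\eta\,\mathcal R}.
$$

Inserting this in Equation (6), we arrive at our main result:

$$
\boxed{\ |F(0)|\ \le\ \frac{\sqrt{\kappa\,\eta\,\mathcal R}}{m}+0.015\,\frac{E}{M^2}\ },\qquad
E=\sum_{M_\psi>3M_S}\eta_i|Q_i| . \tag{20}
$$

For $E=0$, Equations (10), (16) and (20) give

$$
(\sigma v)_{\gamma\gamma}\ge\frac{c_W^4\,m^6F(0)^4}{\pi\kappa^2\eta^2}. \tag{21}
$$

With $c_W^2=0.77$ this implies Equation (2). For heavy mediators the coefficient rises from 0.58 to 1.6. In that limit the result says that the dimension-7 operator $\bar\chi i\gamma^5\chi B_{\mu\nu}\tilde B^{\mu\nu}$ has a coefficient of magnitude at least $mF(0)^2/(4\kappa_0\eta)$.

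The constant is close to optimal for heavy mediators. A single pair with $M_S^2=10M_\psi^2$ has $m^2I^2/\mathcal R_i=0.267$, so the resulting limit on $\Lambda$ could improve by about 6% at most. Some allowance for very heavy fermions is also unavoidable. For $\rho=M_\psi^2/M_S^2\to\infty$, the same ratio grows as $(\ln\rho-3)^2/6$.

### 3.3 The form factor at threshold

Freeze-out probes $F(4m^2)$, which can differ greatly from $F(0)$ when $M$ is close to $m$. Both integrals in Equation (7) are positive there, so it suffices to bound each separately.

For the fermion term, Cauchy–Schwarz and Equation (15) give

$$
I_\psi(4m^2)^2\le\frac{2\mathcal R_i}{m^2}\int_0^1d\alpha\,\hat M^2P
\le\frac{2\mathcal R_i}{m^2}\int_0^1d\alpha\int_0^\alpha dw\,\frac{\alpha-w^2}{1-\alpha+w^2}
=\kappa_T\frac{\mathcal R_i}{m^2}, \tag{22}
$$

with $\kappa_T=2\pi/\sqrt3-1\simeq2.63$.

In the scalar term, $m<M_S$ implies that the denominator is at least $\alpha M_\psi^2+w^2M_S^2$. Integrating over $\alpha$,

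$$
I_S(4m^2)\le\frac{G(\rho)}{M_\psi^2},\qquad G(\rho)=\int_0^1dw\,w^2\ln\Big[1+\frac{\rho(1-w)}{w^2}\Big]. \tag{23}
$$

The function $G$ is increasing, while $G/\rho$ decreases from $1/2$. Jensen's inequality with weight $3w^2$ gives

$$
G(\rho)\le\tfrac13\ln\left(\tfrac35+\tfrac\rho4\right)+\tfrac29,
$$

so $G(9)<0.572$.

For $\rho\le9$ it follows that $I_S<0.572/\max(M_\psi,M_S)^2$. Equation (14) then gives $m^2I_S^2/\mathcal R_i<1.97<\kappa_T$. For $\rho>9$ we have instead $I_S<0.064/M_S^2$. Summing over pairs as before,

$$
|F(4m^2)|\ \le\ \frac{\sqrt{\kappa_T\,\eta\,\mathcal R}}{m}+0.064\,\frac E{M^2}. \tag{24}
$$

## 4 Phenomenology of the loop-induced anapole

As in Ref. [1], we take $\chi$ to be all of the dark matter. We set $E=0$ unless stated otherwise. Our numbers follow from the closed formulae and the published limits quoted below.

### 4.1 Dark matter production

Well above the electroweak scale, the anapole cross-sections of Refs. [1,7] sum to

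$$
\sigma v=b\,v^2,\qquad b=\frac{41g'^2}{48\pi}\,m^2F(4m^2)^2 , \tag{25}
$$

where $v$ is the relative velocity. We use the standard freeze-out approximation [14], without coannihilation, with $x_f=25$, $g_*=90$ and $g'^2=0.13$. The observed abundance then fixes

$$
(\sigma v)_{s\text{-wave}}+\frac{3b}{x_f}\simeq1.9\times10^{-9}\ \text{GeV}^{-2}. \tag{26}
$$

Keeping only the anapole gives the usual relic line,

$$
m|F|\simeq6.7\times10^{-4}\ \text{GeV}^{-1}. \tag{27}
$$

This agrees to better than 10% with the numerical result of Ref. [7] at 300 GeV.

Let $\phi$ be the fraction of Equation (26) supplied by the anapole. The $BB$ channel can supply at most $1-\phi$. Equations (10) and (24) therefore give

$$
\frac{\phi}{\sqrt{1-\phi}}\ \lesssim\ \frac{450\,\eta\ \text{GeV}}{m}. \tag{28}
$$

The anapole can provide 90% of the rate only if $m\lesssim160\,\eta$ GeV, and half of it only if $m\lesssim640\,\eta$ GeV. This conclusion needs no input about the Galactic halo. Raising the mediator charges does not help, because it increases the $BB$ rate faster than the anapole rate.

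### 4.2 Indirect searches

Equation (2) converts any line limit $\langle\sigma v\rangle_{\rm lim}$ into

$$
\frac{\Lambda}{\sqrt{\mathcal C_{\mathcal A}}}\ \gtrsim\ 3.4\ \text{TeV}\;\eta^{-1/4}\left(\frac m{1\ \text{TeV}}\right)^{3/4}\left(\frac{4\times10^{-28}\ \text{cm}^3\,\text{s}^{-1}}{\langle\sigma v\rangle_{\rm lim}}\right)^{1/8}. \tag{29}
$$

The reference value is the H.E.S.S. 95% CL limit at 1 TeV for an Einasto profile [15]. Because of the eighth root, a tenfold weaker line limit lowers the bound by only 25%.

Between 100 GeV and 3 TeV, the Einasto limits of Fermi-LAT [16] and H.E.S.S. lie below $10^{-26}\ \text{cm}^3\,\text{s}^{-1}$. We use this deliberately weak envelope in Table 1.

**Table 1.** Values of $\Lambda/\sqrt{\mathcal C_{\mathcal A}}$ in TeV. The last three columns are lower limits. Entries in parentheses use the H.E.S.S. value at 1 TeV instead of the envelope.

| $m$ (TeV) | Relic line, Eq. (27) | Perturbativity bound of Ref. [1] | Line limit, $\eta=1$ | Line limit, $\eta=1/8\pi$ |
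|---|---|---|---|---|
| 0.3 | 0.67 | 0.17 | 0.92 | 2.0 |
| 1 | 1.2 | 0.56 | 2.3 (3.4) | 5.1 (7.6) |
| 3 | 2.1 | 1.7 | 5.2 | 11.5 |

If $F(0)$ lies on the relic line of the effective theory, Equation (2) predicts

$$
(\sigma v)_{\gamma\gamma}\gtrsim1.4\times10^{-24}\ \text{cm}^3\,\text{s}^{-1}\;\frac1{\eta^2}\left(\frac m{1\ \text{TeV}}\right)^2 . \tag{30}
$$

For $\eta\le1$, this exceeds the line limits along the whole segment from 200 GeV to several TeV that other searches leave open [6]. The data also sharpen Equation (28): at 1 TeV they require $\phi\lesssim0.08\,\eta$.

Pairs with $M_\psi>3M_S$ change these statements only moderately. If their charges obey $|Q_i|\le\sqrt{4\pi}$, they add at most $0.054\,\eta/m^2$ to the bound on $|F(0)|$. For $\eta\le1$, the H.E.S.S. limit on $\Lambda$ at 1 TeV then weakens by at most about 20%. The relic line remains excluded above 250 GeV.

### 4.3 Direct and collider searches

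Ref. [6] compiles the limits on the photon anapole $c_WF(0)$. Mono-jet searches give $3.2\times10^{-6}\ \text{GeV}^{-2}$ for masses up to about 200 GeV. Direct detection reaches about $2\times10^{-6}\ \text{GeV}^{-2}$ at best.

Equation (29) is stronger than both for $m\gtrsim200\,\eta^{1/3}$ GeV, even with the weak envelope. At 1 TeV, the H.E.S.S. limit gives

$$
c_W|F(0)|\lesssim7.7\times10^{-8}\sqrt\eta\ \ \text{GeV}^{-2}. \tag{31}
$$

The LZ benchmark of Ref. [7] has $m=300$ GeV and, in our normalisation, $F(0)=2.1\times10^{-6}\ \text{GeV}^{-2}$. It implies $(\sigma v)_{\gamma\gamma}\gtrsim10^{-25}\,\eta^{-2}\ \text{cm}^3\,\text{s}^{-1}$, and would need $\eta\gtrsim3$. Ref. [7] disfavoured a loop origin by an estimate with order-one coefficients. Within our class, adding mediators cannot rescue it.

Finally, we compare with the perturbativity estimate of Ref. [6]. Applying their scalar-loop formula with $|Q|=\sqrt{4\pi}$ and $M=m$ gives $\Lambda/\sqrt{\mathcal C_{\mathcal A}}\gtrsim1.3\,m/\sqrt\eta$. At 1 TeV:

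- For one pair with $|\lambda|^2=4\pi$, the estimate gives 6.5 TeV and Equation (29) gives 7.6 TeV. The gain is small, and at masses of several TeV the estimate is the stronger of the two.
- For $\eta=1$, the estimate gives 1.3 TeV, which barely reaches the relic line. Equation (29) gives 3.4 TeV, a factor of about seven in the anapole.

The line limit thus matters most when there are many mediators. For $E=0$ it also needs no cap on their charges.

## 5 Discussion and conclusions

The anapole operator does not couple to real photons, so its effective theory predicts no gamma-ray line at tree level. We have shown that chiral loops of heavier scalars and fermions cannot produce the operator without also producing a line. The anapole is linear in the mediator charges, while the line amplitude is a positive quadratic form in them. Equations (20) and (24) make this comparison quantitative for an arbitrary spectrum.

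For these theories, three conclusions of Ref. [1] change. The anapole acquires an indirect detection limit. Above a few hundred GeV, that limit replaces the mono-jet search as the leading probe. The heavy part of the thermal relic line is excluded.

The result has definite limits. It is a one-loop statement about a class of completions, and does not follow from Equation (1) alone. It does not cover a kinetically mixed $Z'$, which generates the anapole at tree level [6,7], or loops of charged vector bosons. Without the chiral symmetry, the line amplitude gains a term proportional to $\lambda_L\lambda_R^*M_\psi$ [12,13], which can be tuned to cancel it. We also do not exclude the $Z$ funnel near $m=45$ GeV.

If an anapole signal were established above the bound of Equation (20) with no accompanying line, it would therefore rule out this entire class of loop origins.

## References

[1] C. Arina, A. Cheek, K. Mimasu and L. Pagani, arXiv:2005.12789.

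[2] M. Pospelov and T. ter Veldhuis, arXiv:hep-ph/0003010.

[3] C. M. Ho and R. J. Scherrer, arXiv:1211.0503.

[4] B. J. Kavanagh, P. Panci and R. Ziegler, arXiv:1810.00033.

[5] S. Y. Choi, J. Jeong, D. W. Kang and S. Shin, arXiv:2401.02855.

[6] D. K. Adams, J. Barron and M. H. McDuffie, arXiv:2610.20751.

[7] S. Bera, S. Maharana and P. Mondal, arXiv:2611.15957.

[8] D. C. Latimer, arXiv:1706.05071 and arXiv:1706.08029.

[9] N. Weiner and I. Yavin, arXiv:1209.1093.

[10] J. Kopp, L. Michaels and J. Smirnov, arXiv:1401.6457.

[11] A. Ibarra, C. E. Yaguna and O. Zapata, arXiv:2207.01014.

[12] L. Bergström and P. Ullio, arXiv:hep-ph/9706232.

[13] Z. Bern, P. Gondolo and M. Perelstein, arXiv:hep-ph/9706538.

[14] E. W. Kolb and M. S. Turner, *The Early Universe*, Addison-Wesley (1990), chapter 5.

[15] H.E.S.S. Collaboration, H. Abdallah et al., arXiv:1805.05741.

[16] Fermi-LAT Collaboration, M. Ackermann et al., arXiv:1506.00013.
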